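\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Ul}{U_q({\mathfrak l})}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\Wr}{\mathop{\rm Wr}\nolimits}
\newcommand{\prf}{\noindent\underline{Proof:} }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\textsf{Completeness of the analytical Bethe ansatz\\[1ex]
for the $U_q(gl(n))$ open spin chains in any representation}}\\[2ex]
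Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the open $U_q(gl(n))$ spin chain with two diagonal boundary matrices, $q$ not being a root of unity. We prove that every eigenvalue of its transfer matrix has the form predicted by the analytical Bethe ansatz. This holds in any finite dimensional irreducible representation of the quantum affine algebra, and in any tensor product of evaluation representations.

For such tensor products we also determine which solutions occur, and with which multiplicities. The spectrum is an explicit intersection of Schubert varieties in a product of three Grassmannians of polynomials, or its limit at resonant values of the parameters.

For chains of vector representations, including the homogeneous one, the symmetry algebra accounts for all the degeneracies of the fused transfer matrices.
\end{abstract}

\noindent MSC: 81R50, 17B37, 82B23

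\section{Introduction}

The Bethe ansatz reduces the diagonalisation of an integrable spin chain to algebraic equations. In its analytical version \cite{Re}, the eigenvalue of a reference state is dressed by rational functions, which are constrained by fusion, asymptotics and the absence of poles. The method applies to any representation, but it assumes the shape of the answer. Two questions remain: does every eigenvalue have this shape, and which solutions of the Bethe equations belong to the spectrum? For closed chains with a twist, the first one was settled by Frenkel and Hernandez \cite{FH}. The second one was answered through Wronskian equations for rational chains of vector representations \cite{MTV1,MTV2,CLV}, and through Schubert calculus for the Gaudin model \cite{MTV3}.

Less is known for the open chains of Sklyanin \cite{Sk}. Arnaudon, Cramp\'e, Doikou, Frappat and Ragoucy \cite{A} computed the eigenvalue of the reference state of the $U_q(gl(n))$ chain, for any representation and any diagonal boundaries, and proposed a formula for the other eigenvalues. The nested Bethe ansatz \cite{dVGR,BR} produces Bethe vectors (in \cite{BR}, for any representation but a restricted class of boundaries), without showing that they exhaust the spectrum. Separation of variables gives the whole spectrum in rank one \cite{KMN,MN}, and for the rational rank two chain of vector representations \cite{MN}. A $Q$-system selecting the physical solutions was proposed in rank one \cite{N1}, and its extension to higher rank is raised in \cite{N2}. Reflection invariant $q$-opers \cite{KSS} give a geometric description of the Bethe equations themselves. To our knowledge, neither question had been answered for the chains of \cite{A} in higher rank.

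We answer both. Theorem \ref{th:spec} proves the formula of \cite{A} for every eigenvalue. Theorem \ref{th:compl} gives the converse, with multiplicities. Theorem \ref{th:simple} shows that, for vector representations, the joint eigenspaces are irreducible under the symmetry algebra.

Several ideas come from earlier work. The description by spaces of polynomials, Schubert conditions and regular representations follows \cite{MTV1,MTV2,MTV3,CLV,LT}. Finding Baxter polynomials by interpolation at the inhomogeneities is familiar from separation of variables \cite{KMN,MN}, and fusion for open chains goes back to \cite{MeN}. Two further ingredients are used here. All fused transfer matrices are written as values of one symmetric function of $n$ variables. Arbitrary representations are then reached by adding many auxiliary sites and sending them to infinity.

The paper is organised as follows. Section \ref{sec:alg} sets up the representations, the transfer matrix, the Wronskians and the fusion. Section \ref{sec:chains} contains the three theorems and an example. The computations with $R$ matrices are gathered in appendix \ref{app}.

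\section{Algebraic structures\label{sec:alg}}

\subsection{Monodromy matrices and representations}

Let $n\geq2$ and $V=\CC^n$. The number $q\neq0$ is not a root of unity, and we put $p=q^2$, $c=q-q^{-1}$. Our spectral parameter is the square of that of \cite{A}. We write $[\,\cdot\,]$ for $1$ or $0$ according as the enclosed statement is true or false. The $R$ matrix is
\begin{align}
R(v,w)={}&(qv-q^{-1}w)\sum_a E_{aa}\otimes E_{aa}+(v-w)\sum_{a\neq b}E_{aa}\otimes E_{bb}\nonumber\\
&+c\sum_{a<b}\big(v\,E_{ab}\otimes E_{ba}+w\,E_{ba}\otimes E_{ab}\big).
\end{align}
It obeys the Yang--Baxter equation, and $R(v,v)=cv\cP$, where $\cP$ is the permutation. The matrix $\check R=\cP R$ acts by $qw-q^{-1}v$ on the \emph{antisymmetric} vectors, spanned by $e_a\otimes e_b-q^{-1}e_b\otimes e_a$ ($a<b$). It acts by $qv-q^{-1}w$ on a fixed complement. A representation $W$ is given by a monodromy matrix $T(v)\in End(V\otimes W)$ with
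\begin{equation}\label{rtt}
\check R(v,w)\,T_1(v)T_2(w)=T_1(w)T_2(v)\,\check R(v,w).
\end{equation}

Let $\lambda$ be a partition with at most $n$ parts, and $\theta\in\CC^*$. The evaluation representation $V_\lambda(\theta)$ has $T(v)=(vL^+-\theta L^-)/(v-\theta)$, where $L^\pm$ are the upper and lower triangular generators of $U_q(gl(n))$. For the vector representation $V(\theta)$ this is $R(v,\theta)/(v-\theta)$. Monodromy matrices multiply in the chain
\begin{equation}\label{W}
W=V_{\lambda^{(1)}}(\theta_1)\otimes\dots\otimes V_{\lambda^{(N)}}(\theta_N).
\end{equation}
On its highest weight vector, $T_{aa}(v)$ acts by
\[
P_a(v)=\prod_{j=1}^N\frac{q^{\lambda^{(j)}_a}v-q^{-\lambda^{(j)}_a}\theta_j}{v-\theta_j}.
\]
Let $e_\sigma=e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(n)}$ and $A=\sum_{\sigma\in{\mathfrak S}_n}(-q)^{-l(\sigma)}e_\sigma$. The quantum determinant \cite{A} is given by
\begin{equation}\label{qdet}
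T_1(v)T_2(v/p)\cdots T_n(v/p^{n-1})A=\delta(v)A,\qquad \delta(v)=\prod_aP_a(v/p^{a-1}).
\end{equation}

We use two standard facts \cite[Ch.~12]{CP}. First, $V_\lambda(\theta)$ is a subquotient of the product of the $V(\theta p^{r-t})$ over the boxes $(r,t)$ of $\lambda$, where $r$ labels the rows. Second, every finite dimensional irreducible representation is a subquotient of a chain (\ref{W}) with the same highest weight, up to multiplying $T(v)$ by a scalar function and a constant diagonal matrix. This last operation only rescales the transfer matrix below.

\subsection{The transfer matrix and its symmetry}

Fix $0\leq M_\pm\leq n$ and $\xi,\eta\in\CC$. The diagonal boundary matrices have the entries
\[
K^-_a(u)=\begin{cases}u-\xi,&a\leq M_-\\ u^{-1}-\xi,&a>M_-\end{cases}\qquad
K^+_a(u)=p^{1-a}\begin{cases}u^{-1}-\eta,&a\leq M_+\\ p^nu-\eta,&a>M_+.\end{cases}
\]
The transfer matrices
\begin{equation}
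b(u)=\tr_V\big(K^+(u)\,T(u)\,K^-(u)\,T(1/u)^{-1}\big)
\end{equation}
commute with each other \cite{Sk}. Up to a scalar factor they are those of \cite{A}, our $\xi$ and $\eta$ being $\xi^2$ and $q^n\xi_+^2$ there. We assume
\begin{equation}\label{B}
\xi\eta\neq0,\qquad \xi/\eta\notin p^\ZZ .
\end{equation}
The other values are discussed after theorems \ref{th:spec} and \ref{th:compl}.

The integers $M_\pm$ cut $\{1,\dots,n\}$ into three consecutive \emph{blocks}, possibly empty. Let $n_i$ be the size of the block containing $i$. The diagonal blocks of $T(\infty)$ and $T(0)$ generate a Levi subalgebra $\Ul$ of $U_q(gl(n))$. The highest weights $\mu=(\mu_1,\dots,\mu_n)$ of $\Ul$ in $W$ consist of one partition per block. We denote by $d_\mu$ the dimension of the corresponding irreducible module, and by $W_\mu\subset W$ the space of $\Ul$-highest weight vectors of weight $\mu$.

\subsection{Wronskians}

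We put
\[
y_s=p^{-s}u,\qquad y'_s=p^{s-n-1}/u,\qquad x_s=y_s+y'_s,\qquad \chi_a(u)=u+p^{-a}/u .
\]
For an interval $J\subset\ZZ$ and $j\in J$, consider the multiset
\[
S^J_j=\{y_s:s\in J,\ s<j\}\cup\{y'_s:s\in J,\ s>j\}.
\]
One has $x_j-x_k=(y_j-y_k)(1-p^{j+k-n-1}u^{-2})$. When the second factor vanishes, $y_s=y'_{j+k-s}$ for all $s$. Hence
\begin{equation}\label{coinc}
x_j=x_k\quad\Longrightarrow\quad S^J_j=S^J_k .
\end{equation}
Let $\ell_-(v)=v-p^{M_--n}\xi$ and $\ell_+(v)=v^{-1}-\eta$. Let $\gamma_i$ be the product of those $\ell_\pm$ for which $i\leq M_\pm$. To a polynomial $f$ \emph{attached to the block of $i$} we associate
\[
f^{[j]}=f(x_j)\Big/\prod_{v\in S^J_j}\gamma_i(v).
\]
A change of $J$ multiplies all the $f^{[j]}$ by a common factor. Take $m$ polynomials $f_i$, each attached to a block, and suppose that $r_\pm$ of them carry the factor $\ell_\pm$. With $J=[1,m]$, their Wronskian is
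\begin{equation}\label{Wr}
\Wr=\frac{\det\big(f_i^{[j]}\big)}{\prod_{j<k}(x_j-x_k)}\;
\prod_\pm\prod_{s=1}^{m-1}\big(\ell_\pm(y_s)\,\ell_\pm(y'_{m+1-s})\big)^{\min(r_\pm,m-s)} .
\end{equation}

\begin{lemma}\label{lem:Wr}
$\Wr$ is a polynomial in $\chi_{n-m}(u)$. Suppose that the $m_t$ polynomials attached to the $t$-th block have distinct degrees, for $t=1,2,3$. Then $\Wr$ is non-zero, of degree $\sum_i\deg f_i-\sum_t\binom{m_t}2$.
\end{lemma}
\prf The substitution $u\to p^{m-n}/u$ exchanges $y_s$ and $y'_{m+1-s}$, so it preserves $\Wr$. By continuity, it is enough to exclude poles in $\CC^*$ for generic $\xi,\eta$. At a zero of $\ell_\pm(y_s)$, the entries have simple poles confined to $r_\pm$ rows and $m-s$ columns, and the last product cancels them. At a zero of order $e$ of the denominator, $e$ disjoint pairs of columns coincide, by (\ref{coinc}).

As $u\to\infty$, the ratio $f_i^{[j+1]}/f_i^{[j]}$ behaves like $p^{-\deg f_i}$ times
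\[
p^{M_-}\xi/\eta\ \ \mbox{(first block)},\qquad \mbox{const}\cdot y_j^{\mp1}\ \ \mbox{(second block)},\qquad 1\ \ \mbox{(third block)},
\]
with the upper sign if $M_->M_+$. In the Laplace expansion along the rows of the second block, one term therefore dominates. It is the one where these rows take the first $m_2$ columns if $M_->M_+$, and the last $m_2$ columns otherwise. The leading coefficients of its two minors are Vandermonde determinants, which are non-zero by (\ref{B}). With $r=m_1+m_2$, the degree is
\[
\sum_i\deg f_i-\tbinom{m_2}2-m_1(m-1)-\tbinom m2+\Big(r(m-1)-\tbinom r2\Big)+\Big(m_1(m-1)-\tbinom{m_1}2\Big).
\]
The identity $\binom m2-r(m-1)+\binom r2=\binom{m-r}2$ ends the proof.\finproof

Let $\GG$ be the product, over the three blocks, of the Grassmannians of $n_i$-dimensional spaces of polynomials, of degree below some large bound. A point $X\in\GG$ has a basis $f_1,\dots,f_n$, with $f_i$ attached to the block of $i$ and
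\[
\deg f_i=\mu_i+\#\{j>i\mbox{ in the block of }i\}.
\]
This defines $\mu$ and the Schubert cell $\Omega_\mu\simeq\CC^{|\mu|}$ containing $X$. The closure $\overline\Omega_\mu$ is the union of the $\Omega_\nu$ with $\nu\subset\mu$. Let $\cQ_a(u)$ be the Wronskian of $f_{a+1},\dots,f_n$, made monic in $\chi_a(u)$. It has degree $\mu_{a+1}+\dots+\mu_n$, and $\cQ_n=1$.

Now take $J=[0,n]$, and write
\[
S_k=S_k^{[0,n]},\qquad \Delta_k=\prod_{j\in J,\,j\neq k}(x_k-x_j),\qquad \bar u=y'_n=1/(pu).
\]
As $\cQ_0\neq0$, there are unique rational functions $\Phi_0=1,\Phi_1,\dots,\Phi_n$ of $u$ such that
\begin{equation}\label{diff}
\sum_{k=0}^n\frac{\Phi_k}{\Delta_k}\,f^{[k]}=0\qquad\mbox{for } f=f_1,\dots,f_n .
\end{equation}
By Cramer's rule they depend continuously on $X$ and on the parameters. They also determine $X$: by lemma \ref{lem:Wr} with $m=n+1$, equation (\ref{diff}) has no further polynomial solution in any block.

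We finally introduce the functions $g_a$ of \cite{A}, which in our normalisation read
\[
g_a(u)=\frac{p^{a-n}(u^2-1)(p^nu^2-1)}{(p^{a-1}u^2-1)(p^au^2-1)}
\times\left\{\begin{array}{ll}u-\xi,&a\leq M_-\\ p^{-M_-}u^{-1}-\xi,&a>M_-\end{array}\right\}
\times\left\{\begin{array}{ll}p^{n-M_+}u^{-1}-\eta,&a\leq M_+\\ p^nu-\eta,&a>M_+\end{array}\right\}.
\]
A telescoping sum gives $\sum_ag_a=\tr K^+K^-$, the vacuum eigenvalue of \cite{A} for the empty chain.

\begin{lemma}\label{lem:Phi}
There are non-zero rational functions $s_1,s_n$, independent of $X$, such that $\Phi_n=s_n\,\cQ_0(pu)/\cQ_0(u)$ and $\Phi_1=s_1\Lambda_X$, where
\begin{equation}\label{LX}
\Lambda_X(u)=\sum_{a=1}^ng_a(u)\,\frac{\cQ_{a-1}(pu)\,\cQ_a(u/p)}{\cQ_{a-1}(u)\,\cQ_a(u)} .
\end{equation}
\end{lemma}
\prf Take formal factors $\Gamma_i$ with $\Gamma_i(u/p)/\Gamma_i(u)=\gamma_i(p^{-n}/u)/\gamma_i(u)$, and put $h_i(u)=\Gamma_i(u)f_i(x_0)$. Then $f_i^{[j]}$ equals $h_i(y_j)$ up to a factor independent of $j$. Let $C_m(u)=\det(h_i(y_j))$, with $i>n-m$ and $1\leq j\leq m$. The substitution $u\to pu$ lowers by one the indices of $x,y,y'$. Formula (\ref{Wr}) thus gives, with $r_\pm=\max(0,M_\pm-n+m)$,
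\[
\frac{C_m(pu)}{C_m(u)}=\frac{\cQ_{n-m}(pu)}{\cQ_{n-m}(u)}\;\prod_{s=1}^{m-1}\frac{x_0-x_s}{x_s-x_m}\;
\prod_\pm\prod_{s=1}^{r_\pm}\frac{\ell_\pm(y_{m-s})}{\ell_\pm(y'_s)} .
\]
Let $\tau$ be the shift $u\to u/p$. The operator $\sum_k\Phi_k(\Delta_0/\Delta_k)\tau^k$ kills the $h_i$, so it has the usual factorisation $(1-\Lambda_1\tau)\cdots(1-\Lambda_n\tau)$ with
\[
\Lambda_a=\frac{C_m(pu)\,C_{m-1}(u/p)}{C_m(u)\,C_{m-1}(u)},\qquad m=n-a+1 .
\]
Its last coefficient is $\pm C_n(pu)/C_n(u)$, which gives $\Phi_n$. Moreover $\Lambda_a$ is the $a$-th ratio of $\cQ$'s in (\ref{LX}), multiplied by
\[
p^{n-a}\,\frac{(u^2-p^{-n})(u^2-p^{1-n})}{(u^2-p^{-a})(u^2-p^{1-a})}\prod_{\pm:\ a\leq M_\pm}\frac{\ell_\pm(y_{n-M_\pm})}{\ell_\pm(y'_1)} .
\]
This is $g_a$ up to a factor independent of $a$. Since $-\Phi_1\Delta_0/\Delta_1=\sum_a\Lambda_a$, the lemma follows.\finproof

\subsection{Generalised fusion\label{sec:fusion}}

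For $v=(v_1,\dots,v_n)$, define the vector
\begin{equation}\label{Psi}
\Psi^-(v)=\sum_{\sigma\in{\mathfrak S}_n}(-q)^{-l(\sigma)}\prod_{t:\,\sigma(t)\leq M_-}\big(p^{\beta_t}v_t-\xi\big)\;e_\sigma,\qquad
\beta_t=\#\{s<t:\sigma(s)>M_-\}.
\end{equation}
The covector $\Psi^+(v)$ has the same components, with $M_-,\xi,v_t$ replaced by $M_+,\eta,1/v_t$. We set
\[
F(v)=\Psi^+(v)\,T_1(v_1)\cdots T_n(v_n)\,\Psi^-(v)\ \in\ End(W).
\]
The next three statements are proved in appendix \ref{app}.

\begin{lemma}\label{lem:F}
$F$ is a symmetric function, so that one can define the fused transfer matrices $F_k(u)=F(S_k)$, $0\leq k\leq n$. They satisfy
\[
F_n(u)=\kappa(u)\,\delta(u),\qquad F_0(u)=\kappa(\bar u)\,\delta(\bar u),\qquad F_1(u)=\kappa_1(u)\,\delta(1/u)\,b(u).
\]
Here $\kappa,\kappa_1$ are non-zero scalar functions independent of $W$. Up to a constant, $\kappa$ is a product of factors $p^su-\xi$ and $p^s/u-\eta$ with $s\in\ZZ$.
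\end{lemma}

For two neighbouring vector sites, and for a last site which is a vector site, put
\[
{\sf R}_j=\frac{R_{j,j+1}(\theta_{j+1},\theta_j)\,\cP_{j,j+1}}{q\theta_{j+1}-q^{-1}\theta_j},\qquad
{\sf K}_N=\frac{K^-(\theta_N)}{\theta_N^{-1}-\xi}\quad\mbox{(acting on site $N$)}.
\]

\begin{lemma}\label{lem:exch}
In $F_k/F_0$, conjugation by ${\sf R}_j$ exchanges $\theta_j$ and $\theta_{j+1}$, and conjugation by ${\sf K}_N^{-1}$ inverts $\theta_N$. These operators commute with $\Ul$.
\end{lemma}

Consider now the \emph{vector chain} $V(\theta_1)\otimes\dots\otimes V(\theta_N)$, and let $\varphi(v)=\prod_j(v-\theta_j)$. For $f$ attached to the block of $i$, define
\begin{equation}\label{D}
D_if=\varphi(u)\varphi(\bar u)\,\omega_i(u)\sum_{k=0}^n\frac{F_k}{\Delta_k}f^{[k]},\qquad
\omega_i=\prod_{\pm:\ i\leq M_\pm}\ \prod_{s=0}^{n-M_\pm-1}\ell_\pm(y_s)\,\ell_\pm(y'_{n-s}).
\end{equation}

\begin{proposition}\label{prop:D}
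Let $q,\xi,\eta,\theta_1,\dots,\theta_N$ be algebraically independent.

(a) $D_if$ is a polynomial in $\chi_1(u)$ of degree at most $\deg f+N-n_i$.

(b) There are numbers $c_{ij}$ and operators $Y_j$ such that $(D_if)(\theta_j)=c_{ij}\,(D_if)(\theta_j/p)\,Y_j$ for all $f$. Each $Y_j$ is a multiple of the residue of $b(u)$ at $u=\theta_j$, and commutes with $\Ul$.
\end{proposition}

\section{Spin chains\label{sec:chains}}

For the chain (\ref{W}) we define
\[
\Theta_a(u)=\prod_{j=1}^N\ \prod_{(r,t)\in\lambda^{(j)},\ r>a}\big(\chi_a(u)-\chi_a(\theta_jp^{r-t-a})\big).
\]
The product along each row telescopes, and gives
\begin{equation}\label{Theta}
\frac{\Theta_a(pu)}{\Theta_a(u)}=\prod_{r>a}\frac{P_r(p^{a+1-r}u)}{P_r(p^{-r}/u)},\qquad\mbox{in particular}\qquad
\frac{\Theta_0(pu)}{\Theta_0(u)}=\frac{\delta(u)}{\delta(\bar u)} .
\end{equation}

\subsection{From eigenvalues to polynomials}

\begin{proposition}\label{prop:X}
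On any chain (\ref{W}), the $F_k(u)$ commute with each other and with $\Ul$. Every joint eigenvalue of the $F_k/F_0$ on $W_\mu$ is the family $(\Phi_k)$ of a unique $X\in\Omega_\mu$. This $X$ satisfies $\cQ_0=\Theta_0$, and the eigenvalue of $b(u)$ is
\begin{equation}\label{eig}
\frac{\delta(\bar u)}{\delta(1/u)}\,\Lambda_X(u).
\end{equation}
\end{proposition}
\prf In the first four steps, $W$ is a vector chain with algebraically independent parameters.

\emph{Interpolation.} Let $G_0,\dots,G_n$ be scalar rational functions. Suppose that proposition \ref{prop:D} remains true, as regards the degree and the relation at $\theta_j$, when the $F_k$ are replaced by the $G_k$ and the $Y_j$ by numbers. The polynomials $f$ of degree less than $N+n_i$ such that $(D_if)(\theta_j/p)=0$ for all $j$ form a space of dimension at least $n_i$. For such $f$, the polynomial $D_if$ has degree less than $2N$. It vanishes at the $2N$ distinct points $\chi_1(\theta_j)$, $\chi_1(\theta_j/p)$, so it is zero. Choosing $n_i$ independent solutions in each block, we get a point $X\in\GG$ with $G_k=G_0\Phi_k$ for all $k$. In particular, $G_0=0$ forces all the $G_k$ to vanish.

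\emph{Commutativity.} The $Y_j$ commute with each other, because the $b(u)$ do. Take a basis $w_1,w_2,\dots$ of $W$ in which they are upper triangular. Let $Z$ commute with all the $Y_j$, and suppose that all the $[Z,F_k]$ kill $w_1,\dots,w_{l-1}$. Then each coordinate of the vectors $[Z,F_k]w_l$ gives a family $G_k$ as above, with $G_0=0$. By induction, $[Z,F_k]=0$. We apply this to $Z\in\Ul$ and to $Z=Y_j$, and after that to $Z=F_l(u')$.

\emph{Eigenvalues.} A joint eigenvalue of the $F_k$ is a family $G_k$ as above, so it defines a point $X$. For the empty chain, $X$ consists of all the polynomials of degree less than $n_i$ in each block, and every $\cQ_a$ equals $1$. Comparing lemmas \ref{lem:Phi} and \ref{lem:F} in this case gives $s_n=\kappa(u)/\kappa(\bar u)$ and $s_1=\kappa_1(u)/\kappa(\bar u)$. For general $N$, the same comparison gives (\ref{eig}). By (\ref{Theta}), it also shows that $\cQ_0/\Theta_0$ is invariant under $u\to pu$. Hence $\cQ_0=\Theta_0$.

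\emph{Degrees.} For a block $I$, put
\[
C^+_I=\sum_{a,b\in I}p^{1-a}\,T(\infty)_{ab}\,\big(T(0)^{-1}\big)_{ba},
\]
and define $C_I^-$ by exchanging $0$ and $\infty$. These quantum traces are central in $\Ul$ \cite{FRT}. Acting on a highest and on a lowest weight vector, one finds their values $\sum_{a\in I}p^{1-a+\mu_a}$ and $\sum_{a\in I}p^{1-a'-\mu_a}$, where $a\mapsto a'$ reverses $I$. The matrices $T(\infty)$ and $T(0)$ are upper and lower triangular. If $M_-\geq M_+$, this implies
\[
b(u)=p^nu^2\,C^+_{I_2}+O(u)\quad(u\to\infty),\qquad
b(u)=-u^{-1}\big(\xi C^-_{I_1}+\eta C^-_{I_3}\big)+O(1)\quad(u\to0).
\]
If $M_-<M_+$, the leading terms are $u^{-2}C^-_{I_2}$ at $0$ and $-u(\eta C^+_{I_1}+p^n\xi C^+_{I_3})$ at $\infty$. For $X\in\Omega_\nu$, the $a$-th ratio in (\ref{LX}) tends to $p^{\nu_a}$ at $\infty$ and to $p^{-\nu_a}$ at $0$. So (\ref{eig}) has these same leading terms, evaluated at the weight $\nu$. Algebraic independence forces $\nu=\mu$.

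\emph{Specialisation.} Algebraically independent parameters are dense. The space $W_\mu$ depends only on $q$, and continuously so, being a kernel of constant dimension. Commutativity therefore persists for all parameters, and each joint eigenvalue is a limit of generic ones. By compactness it comes from some $X\in\overline\Omega_\mu$. As before $\cQ_0=\Theta_0$. This polynomial has degree $|\mu|$, so $X\in\Omega_\mu$. Finally, any chain (\ref{W}) is a subquotient of a vector chain with the same $\delta$ and $\Theta_0$.\finproof

We call \emph{spectrum} of $W_\mu$ the cycle $\mathrm{Sp}(W_\mu)=\sum_X e_X[X]$ on $\Omega_\mu$, where $e_X$ is the dimension of the generalised joint eigenspace of $X$. It depends continuously on all the $\theta_j\in\CC^*$.

\subsection{Spectrum of the open spin chain}

We say that the $\theta_j$ are \emph{non-resonant} if
\begin{equation}\label{NR}
\theta_j^2,\quad \theta_j^{\pm1}\xi,\quad \theta_j^{\pm1}\eta,\quad \theta_j\theta_l^{\pm1}\ (j\neq l)\quad\mbox{do not belong to } p^\ZZ .
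\end{equation}
For $X\in\GG$, let ${\sf C}_m(\theta)$ be the $n\times m$ matrix $(f_i^{[j]})$, with $J=[1,m]$, evaluated at $u=\theta$. The \emph{Schubert conditions} of the site $V_\lambda(\theta)$ are
\begin{equation}\label{Sch}
\rank{\sf C}_{\lambda_a+n-a}(\theta)\leq n-a,\qquad a=1,\dots,n .
\end{equation}
For $\lambda=(1)$ they reduce to $\cQ_0(\theta)=0$.

\begin{lemma}\label{lem:Sch}
Assume (\ref{NR}).

(a) Every $X$ in the spectrum satisfies the Schubert conditions of all the sites.

(b) If $X\in\GG$ satisfies them, then $\Theta_a$ divides $\cQ_a$ for every $a$.
\end{lemma}
\prf Fix a site $V_\lambda(\theta)$. Up to rescaling the rows, all the matrices below are parts of one array, whose columns $(f_i^{[j]})_i$ at $u=\theta$ are labelled by $j\in\ZZ$.

(a) Let $m\geq1$, and consider the equations $\sum_kF_kf_i^{[k]}/\Delta_k=0$ near $u=\theta p^{n-m}$. The $k$-th term involves the column $k+m-n$. The function $F_k$ has at most a simple pole there, and only if $\theta\in S_k$, that is, if $m\leq n$ and $k+m-n\geq1$. Taking the residue if $m\leq n$, and the value if $m>n$, we get a linear relation between the columns $1,\dots,m$. The coefficient of the column $m$ comes from $F_n=\kappa\delta$. By (\ref{qdet}) it vanishes only if $m=\lambda_r+n-r+1$ for some $r$. Every other column is thus a combination of the previous ones, which implies (\ref{Sch}).

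(b) The conditions give $\rank{\sf C}_m(\theta)\leq\#\{r:\lambda_r+n-r<m\}$ for all $m$. At $u=\theta p^{-s}$, the matrix defining $\cQ_a$ is made of the rows $a+1,\dots,n$ and of the columns $s+1,\dots,s+n-a$. At most $\max(0,-s)$ of these columns have a non-positive label. Its corank is therefore at least
\[
\#\{r>a:\lambda_r-r+a\geq s\}-\max(0,-s).
\]
When positive, this is the number of boxes $(r,t)$ with $r>a$ and $t-r+a=s$; otherwise there is no such box. A determinant vanishes to an order at least equal to the corank, whence the claim.\finproof

As in \cite{A}, let $\widehat P_a(v)=\prod_{r<a}P_r(v/p^r)\big/\prod_{r\leq a}P_r(v/p^{r-1})$.

\begin{theorem}\label{th:spec}
Let $W$ be any subquotient of a chain (\ref{W}), with arbitrary $\theta_j\in\CC^*$, and let $\varpi=\sum_j\lambda^{(j)}$. Every eigenvalue of $b(u)$ on $W_\mu$ has the form
\begin{equation}\label{ansatz}
\Lambda(u)=\sum_{a=1}^ng_a(u)\,P_a(u)\,\widehat P_a(1/u)\,\frac{Q_{a-1}(pu)\,Q_a(u/p)}{Q_{a-1}(u)\,Q_a(u)} .
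\end{equation}
Here $Q_0=Q_n=1$, and $Q_a$ is a monic polynomial in $\chi_a(u)$ of degree $M^{(a)}=\sum_{r\leq a}(\varpi_r-\mu_r)$.
\end{theorem}
\prf It is enough to treat the chain itself. By lemma \ref{lem:Sch}, $\Theta_a$ divides $\cQ_a$ under (\ref{NR}). By continuity of the spectrum, it does so for all $\theta_j$. Put $Q_a=\cQ_a/\Theta_a$, which has the stated degree. Formula (\ref{Theta}) gives
\[
\frac{\delta(\bar u)}{\delta(1/u)}\,\frac{\Theta_{a-1}(pu)\,\Theta_a(u/p)}{\Theta_{a-1}(u)\,\Theta_a(u)}=P_a(u)\,\widehat P_a(1/u),
\]
and this turns (\ref{eig}) into (\ref{ansatz}).\finproof

The ratios of $Q$'s in (\ref{ansatz}) are exactly the dressing functions of \cite{A}: the zeros of $Q_a$ are the numbers $q^{-a}(z^{(a)}_\ell)^{\pm2}$ in the notation used there. Let $t$ be a simple zero of $Q_a$ at which $b(u)$ is regular and the other factors in (\ref{ansatz}) are finite and non-zero. The residue of $\Lambda$ at $t$ vanishes, which is the Bethe equation of \cite{A}:
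\[
\frac{g_a(t)P_a(t)\widehat P_a(1/t)}{g_{a+1}(t)P_{a+1}(t)\widehat P_{a+1}(1/t)}
=-\frac{Q_{a-1}(t)\,Q_a(pt)\,Q_{a+1}(t/p)}{Q_{a-1}(pt)\,Q_a(t/p)\,Q_{a+1}(t)} .
\]
Formula (\ref{ansatz}) is unchanged when a $Q_a$ is rescaled. Taking limits of the $Q_a$ in projective space shows that it holds for \emph{all} $\xi$ and $\eta$, with non-zero polynomials $Q_a$ of degree at most $M^{(a)}$.

\subsection{Completeness}

Consider a chain made of sites $V_{\lambda^{(j)}}(\theta_j)$ obeying (\ref{NR}), and of $m\geq0$ further sites $V(\zeta_1),\dots,V(\zeta_m)$, in any order. We only ask that $\theta_j^{\pm1}\zeta_l\notin p^\ZZ$, so the $\zeta_l$ may for instance all equal $1$. For $|\mu|=m+\sum_j|\lambda^{(j)}|$, let $Z_\mu$ be the subscheme of $\Omega_\mu$ defined by the Schubert conditions (\ref{Sch}) at the $\theta_j$ and by
\begin{equation}\label{div}
\prod_{l=1}^m\big(\chi_0(u)-\chi_0(\zeta_l)\big)\quad\mbox{divides}\quad\cQ_0(u).
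\end{equation}

\begin{theorem}\label{th:compl}
The scheme $Z_\mu$ is finite, and $\mathrm{Sp}(W_\mu)=[Z_\mu]$. In particular, if $e_X$ is the length of $Z_\mu$ at $X$,
\[
\det{}_W\big(t-b(u)\big)=\prod_\mu\prod_{X\in Z_\mu}\Big(t-\frac{\delta(\bar u)}{\delta(1/u)}\Lambda_X(u)\Big)^{d_\mu e_X}.
\]
At any other value of the inhomogeneities, $[Z_\mu]$ has a limit in $\Omega_\mu$, and this limit is $\mathrm{Sp}(W_\mu)$.
\end{theorem}
\prf The last sentence follows from the first one by continuity. We use the following facts on the rank conditions (\ref{Sch}). In the space of matrices, they define a reduced irreducible variety of codimension $|\lambda|$ \cite{Fu2}. For a map from a rank $n$ bundle $\cS$ to a trivial bundle over a Cohen--Macaulay variety, they define a locus of codimension at most $|\lambda|$. In case of equality, this locus is Cohen--Macaulay, of class $s_\lambda(\cS^*)$ \cite[Th.~14.3]{Fu1}.

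\emph{Counting.} We impose the conditions on $\overline\Omega_\mu$, which is Cohen--Macaulay. Here $\cS$ is the sum of the three tautological bundles, and (\ref{div}) is the vanishing of $m$ sections of $\det\cS^*$. By lemma \ref{lem:Sch}(b), every solution has $\deg\cQ_0\geq|\mu|$, so it lies in $\Omega_\mu$. Being both projective and affine, $Z_\mu$ is finite, which is the expected dimension. Hence $[Z_\mu]$ depends continuously on the parameters, and
\[
\deg[Z_\mu]=\int_{\overline\Omega_\mu}s_{(1)}(\cS^*)^m\prod_js_{\lambda^{(j)}}(\cS^*).
\]
This integral extracts, from the character of $W$, the coefficient of the product of the three Schur functions labelled by $\mu$. Thus $\deg[Z_\mu]=\dim W_\mu$.

By continuity we may take the $\zeta_l$ generic, and count them among the $\theta_j$. So it is enough to treat a chain $W$ with $m=0$. We append to it $m$ new generic sites, and write $W^{(m)}=W\otimes V(\zeta_1)\otimes\dots\otimes V(\zeta_m)$, with schemes $Z^{(m)}_\mu$.

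\emph{Large weights.} The Schubert conditions of $W$ involve the values of the $f_i$ at $L$ distinct points, with $L$ independent of $m$. Call $\mu$ \emph{large} if all $\mu_i\geq L$. Then the evaluation at these points is a surjective affine map on the space of monic bases $f_1,\dots,f_n$. The Schubert conditions of $W$ therefore define a reduced irreducible variety ${\cal Z}\subset\Omega_\mu$ of dimension $m$. Let $\pi:{\cal Z}\to\CC^m$ send $X$ to the monic quotient of $\cQ_0$ by the polynomial $\Theta_0$ of $W$. Its generic fibre is $Z^{(m)}_\mu$, and it is reduced.

Choose a linear combination $\beta$ of values of the $\Phi_k$ which separates the points of this fibre. Consider the same combination of the $F_k/F_0$, acting on $W^{(m)}_\mu$. By lemma \ref{lem:exch}, its characteristic polynomial is invariant under permutations and inversions of the $\zeta_l$. So its coefficients lie in the function field of $\CC^m$. By proposition \ref{prop:X} and lemma \ref{lem:Sch}(a), its roots are roots of the minimal polynomial of $\beta$ over this field. It is therefore a power of this irreducible polynomial. Both have degree $\dim W^{(m)}_\mu$, so they are equal. This proves $\mathrm{Sp}(W^{(m)}_\mu)=[Z^{(m)}_\mu]$ for large $\mu$.

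\emph{Removal of the new sites.} Put
\[
{\mathfrak s}_m=\sum_\mu d_\mu\,\mathrm{Sp}(W^{(m)}_\mu),\qquad {\mathfrak z}_m=\sum_\mu d_\mu\,[Z_\mu^{(m)}],
\]
and let $\zeta_m\to\infty$. The monodromy matrix of the last site becomes triangular in the site index, with diagonal entries $q^{-E_{aa}}$. The vector $\Psi^-$ has weight $(1,\dots,1)$. Hence $F_k/F_0$ becomes block triangular, with $n$ diagonal blocks equal to the same operator for $W^{(m-1)}$. So ${\mathfrak s}_m\to n\,{\mathfrak s}_{m-1}$.

On $\overline\Omega_\mu$, the equation $\cQ_0(\zeta_m)=0$ tends to the vanishing of the coefficient of $\chi_0^{|\mu|}$ in the Wronskian. By lemma \ref{lem:Wr}, this section does not vanish on $\Omega_\mu$, so it is a multiple of the Pl\"ucker coordinate of the cell. By Pieri's formula its divisor is $\sum_\nu\overline\Omega_\nu$, where $\nu$ is $\mu$ minus one box. All the intersections involved are finite, so $[Z^{(m)}_\mu]\to\sum_\nu[Z^{(m-1)}_\nu]$. For fixed $\nu$ one has $\sum_\mu d_\mu=n\,d_\nu$, and thus ${\mathfrak z}_m\to n\,{\mathfrak z}_{m-1}$.

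We send all the $\zeta_l$ to infinity, one after the other. The large weights cancel in ${\mathfrak s}_m-{\mathfrak z}_m$. So $n^m({\mathfrak s}_0-{\mathfrak z}_0)$ is a difference of two effective cycles, each of degree
\[
\sum_{\mu\ \mathrm{not\ large}}d_\mu\dim W^{(m)}_\mu .
\]
If some $\mu_i<L$, the weight space $\mu$ of $W^{(m)}$ has dimension $O(m^L(n-1)^m)$. The number of weights $\mu$ and the dimensions $d_\mu$ grow polynomially in $m$. The above degree is therefore $o(n^m)$, and ${\mathfrak s}_0={\mathfrak z}_0$. Since the cells are disjoint, the equality holds for each $\mu$.\finproof

When (\ref{B}) fails, the characteristic polynomial of $b(u)$ is the limit of the one above.

\subsection{Degeneracies}

For a vector chain with arbitrary inhomogeneities, $Z_\mu$ is defined by the single Wronskian equation $\cQ_0=\Theta_0$.

\begin{theorem}\label{th:simple}
Let $W=V(\theta_1)\otimes\dots\otimes V(\theta_N)$, with $\theta_j\neq\xi^{\pm1}$ and $\theta_j\theta_l^{\pm1}\notin\{p,p^{-1}\}$ for $j\neq l$. Then the fused transfer matrices generate on $W_\mu$ the regular representation of the algebra of functions on $Z_\mu$. Every joint eigenspace of the $F_k(u)$ in $W$ is an irreducible $\Ul$-module.
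\end{theorem}
\prf Let $O$ be the ring of functions on $\Omega_\mu$. The map $X\mapsto\cQ_0\in\CC^N$ is finite, since it is the part over $\CC^N$ of a morphism $\overline\Omega_\mu\to{\mathbb P}^N$. So the morphism $X\mapsto(\cQ_0\Phi_k)_k$ has a closed image. Its inverse is regular on this image, because $X$ is the kernel, of constant dimension, of the linear equations (\ref{diff}). The values of the $\cQ_0\Phi_k$ thus generate $O$.

The operators $\Theta_0F_k/F_0$ are Laurent polynomials in the $\theta_j$ (see the beginning of section \ref{app:refl}). For generic $\theta_j$, the scheme $Z_\mu$ is reduced. By theorem \ref{th:compl} these operators are then diagonalisable on $W_\mu$, with one eigenvector for each point of $Z_\mu$. Hence they satisfy the relations of $O$ for all $\theta_j$.

By the Yang--Baxter, reflection and unitarity relations, the operators of lemma \ref{lem:exch} lift to $W_\mu$ the action of the hyperoctahedral group on the $\theta_j$. This action commutes with $O$. By hypothesis, the operators are regular and invertible on the orbit of the given point $\theta$. The stabiliser $G$ of $\theta$ is generated by reflections. Each of them acts trivially on the fibre $W_\mu$, since ${\sf R}_j=1$ at $\theta_j=\theta_{j+1}$ and ${\sf K}_N=1$ at $\theta_N=\pm1$.

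Let ${\cal R}$ be the completed local ring at $\theta$, so that ${\cal R}^G$ is the completed local ring of $\CC^N$ at $\Theta_0$. Averaging a basis over $G$ shows that $(W_\mu\otimes{\cal R})^G$ is a free ${\cal R}^G$-module with fibre $W_\mu$. It is thus a maximal Cohen--Macaulay module over the regular semilocal ring $O\otimes_{\CC[\CC^N]}{\cal R}^G$, hence projective. Its rank is one, by the generic case, so it is free. Passing to the fibre gives the first claim. Finally $Z_\mu$ is a complete intersection, so its local rings have one-dimensional socles. These socles are the joint eigenspaces in $W_\mu$.\finproof

\subsection{Example: open spin chain with one defect}

Take the example of \cite{A}: $N-1$ sites $V(1)$ and one site $V_\lambda(\theta)$, with $\theta$ obeying (\ref{NR}). By theorem \ref{th:compl}, the spectrum consists exactly of the $X$ with $|\mu|=N-1+|\lambda|$ which satisfy (\ref{Sch}) at $\theta$, and for which $(u+u^{-1}-2)^{N-1}$ divides $\cQ_0$. Without the defect, and for $\xi\neq1$, theorem \ref{th:simple} applies as well.

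For $n=2$, $M_-=1$, $M_+=0$, the Wronskian equation of a vector chain reads
\[
(u-\xi)f_1(x_1)f_2(x_2)-(u^{-1}-\xi)f_1(x_2)f_2(x_1)=\mbox{const}\cdot(u-u^{-1})\,\Theta_0(u).
\]
For a single site and $\mu=(0,1)$, its only solution is $f_1=1$, $f_2=x-p^{-2}\big(\theta+\theta^{-1}+(p-1)\xi\big)$.

\section{Conclusion}

The analytical Bethe ansatz of \cite{A} gives all the eigenvalues of the open chain with diagonal boundaries, in any representation. For tensor products of evaluation representations, Schubert conditions select the solutions which occur and give their multiplicities.

Some points are not settled here. When sites carrying higher representations are resonant, as in a homogeneous chain of higher spins, the selection rule is obtained as a limit and not by explicit equations. For irreducible representations which are not tensor products of evaluation ones, we prove the form of the eigenvalues but give no selection rule. Roots of unity, non-diagonal boundaries and soliton non-preserving boundaries are not treated.

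\appendix
\section{Proofs of the fusion properties\label{app}}

\subsection{Exchange relations: proof of lemma \ref{lem:F}}

The tensor factors of $V^{\otimes n}$ are called slots, and the indices $a$ of the $e_a$ colours. Let $s_t$ exchange $v_t$ and $v_{t+1}$. A $V^{\otimes n}$-valued function $\Psi$ is \emph{skew} if
\[
\check R_{t,t+1}(v_t,v_{t+1})\,\Psi(v)=(qv_{t+1}-q^{-1}v_t)\,\Psi(s_tv)\qquad\mbox{for all }t .
\]
A skew function is antisymmetric in the slots $t,t+1$ when $v_t=pv_{t+1}$.

The vector $\Psi^-$ is skew. Indeed, look at two adjacent slots, with variables $v,w$ and colours $a<b$. If $a$ and $b$ lie on the same side of $M_-$, one finds a symmetric function times an antisymmetric vector. Otherwise one finds, after rescaling $\xi$, a multiple of
\[
(v-\xi)\,e_a\otimes e_b-q^{-1}(pw-\xi)\,e_b\otimes e_a .
\]
The relation then follows from
\[
\check R(e_a\otimes e_b)=cw\,e_a\otimes e_b+(v-w)\,e_b\otimes e_a,\qquad
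\check R(e_b\otimes e_a)=cv\,e_b\otimes e_a+(v-w)\,e_a\otimes e_b .
\]
The matrix $\check R$ is symmetric, and $vw\,\check R(1/v,1/w)=\check R(w,v)$. Transposing, we get
\begin{equation}\label{coskew}
\Psi^+(s_tv)\,\check R_{t,t+1}(v_t,v_{t+1})=(qv_{t+1}-q^{-1}v_t)\,\Psi^+(v).
\end{equation}
By (\ref{rtt}), $T_1\cdots T_n\Psi^-$ is skew. Together with (\ref{coskew}), this shows that $F$ is symmetric. Relation (\ref{coskew}) also shows that $\Psi^+$, applied to a vector antisymmetric in the slots $t,t+1$, is symmetric in $v_t,v_{t+1}$.

On a descending string $(v,v/p,\dots,v/p^{n-1})$, the vector $\Psi^-$ is a multiple of $A$. On an ascending string, $\Psi^+$ is a multiple of $A^t$. The multiples are read off from the term $\sigma=\mathrm{id}$ of (\ref{Psi}), and $A^tA\neq0$. With (\ref{qdet}), this gives $F_n$ and $F_0$.

For $F_1$, let $w=(\bar u,\bar u/p,\dots,\bar u/p^{n-2})$, and let $\tilde w$ be the reversed list. The string $(1/u,w)$ is descending and the string $(p^{-n}/u,\tilde w)$ is ascending. Changing the first variable in (\ref{Psi}), we obtain, up to non-zero scalars,
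\[
\Psi^-(u,w)=K^-_1(u)A,\qquad \Psi^+(u,\tilde w)=A^t\,\diag(p^{a-1}K^+_a(u))_1 .
\]
By (\ref{qdet}), $T_2(w_1)\cdots T_n(w_{n-1})A=\delta(1/u)\,T_1(1/u)^{-1}A$. The vector to which $\Psi^+(u,w)$ is applied is thus antisymmetric in the slots $2,\dots,n$, and we may replace $w$ by $\tilde w$. Finally, $A^tB_1A$ is a fixed non-zero multiple of $\sum_ap^{1-a}B_{aa}$ for any matrix $B$. This gives $F_1$.\finproof

\subsection{Reflection of a site: proof of lemma \ref{lem:exch}\label{app:refl}}

If $(v_t,v_{t+1})=(p\theta,\theta)$, the factor contributed by a site $V(\theta)$, labelled $*$, is
\begin{equation}\label{wheel}
R_{t*}(p\theta,\theta)\,R_{t+1,*}(\theta,\theta)=c\,\theta\,\cP_{t+1,*}\,R_{t,t+1}(p\theta,\theta).
\end{equation}
It kills the antisymmetric vectors. So $\prod_t(v_t-\theta)\cdot F(v)$ vanishes whenever $\theta$ and $p\theta$ are among the arguments. Consequently
\[
\widehat F_k(u;\theta)=\theta^{-1}(u-\theta)(\bar u-\theta)\,F_k(u)
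\]
is a Laurent polynomial in $\theta$, while $\widehat F_0$ is proportional to $\chi_0(u)-\chi_0(\theta)$.

The statement on ${\sf R}_j$ is the Yang--Baxter equation. As $T(0)$ and $T(\infty)$ do not depend on the $\theta_j$, the operator ${\sf R}_j$ commutes with them. The operator ${\sf K}_N$ commutes with $\Ul$ because it is constant on the blocks.

Let now $*$ be the last site. Order $S_k$ as two descending strings $v=(u,u/p,\dots;\bar u,\bar u/p,\dots)$, of lengths $k$ and $n-k$, and put
\[
G(v;\theta)=R_{1*}(v_1,\theta)\cdots R_{n*}(v_n,\theta)\,\Psi^-(v),\qquad
\widehat G(\theta)=\frac{(u-\theta)(\bar u-\theta)}{\theta\prod_t(v_t-\theta)}\,G(v;\theta).
\]
The matrix elements $G_{ab}$ in the space $*$ are skew functions of $v$. By (\ref{wheel}), $\widehat G$ is a combination of $\theta^{-1},1,\theta$. Let ${\sf k}(\theta)$ be the diagonal matrix with entries $\theta-\xi$ for $a\leq M_-$ and $1$ for $a>M_-$, so that ${\sf K}_N={\sf k}(\theta){\sf k}(1/\theta)^{-1}$. We claim that ${\sf k}(\theta)^{-1}\widehat G(\theta)\,{\sf k}(\theta)$ is invariant under $\theta\to1/\theta$. This implies
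\begin{equation}\label{refl}
\widehat F_k(u;\theta)={\sf K}_N\,\widehat F_k(u;1/\theta)\,{\sf K}_N^{-1},
\end{equation}
and hence the lemma.

At $\theta=0$ and $\theta=\infty$ the $R$ matrices are triangular. So the coefficients of $\theta^{-1}$ and $\theta$ in $\widehat G_{aa}$ are $qu\bar u\,\Psi^-$ and $q^{-1}\Psi^-$. They are equal, since $u\bar u=1/p$.

For $a\neq b$, the components of $G_{ab}$ have the colour $b$ twice and omit $a$. As $G_{ab}$ is antisymmetric within each string, it vanishes if $k=0$ or $k=n$. Otherwise it is determined by the components with $b$ at the head of both strings. Use skewness to move $\bar u$ to the second slot. The first string contains no second $b$, so each step multiplies such a component by a non-zero factor independent of $\theta$.

It thus suffices to compute the components beginning with $(b,b)$, when $(v_1,v_2)=(u,\bar u)$. The site keeps its colour $b$ through the slots $n,\dots,3$, and exchanges it in slot $1$ or in slot $2$. The component equals
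\[
c\prod_{t>2}(v_t-\theta)\,\Big(\psi_{ab}\,\epsilon_1\,(qv_2-q^{-1}\theta)+\psi_{ba}\,\epsilon_2\,(v_1-\theta)\Big).
\]
Here $\epsilon_t=\theta$ if $a<b$ and $\epsilon_t=v_t$ if $a>b$, while $\psi_{ab},\psi_{ba}$ are the components of $\Psi^-$ beginning with $(a,b)$ and $(b,a)$. Inserting (\ref{Psi}), the bracket is, up to a factor independent of $\theta$,
\[
\theta(\theta-\xi)\ \ \mbox{if } a\leq M_-<b,\qquad v_1v_2-p^{-1}\xi\theta\ \ \mbox{if } b\leq M_-<a,\qquad \theta\ \ \mbox{otherwise}.
\]
So $\widehat G_{ab}$ is proportional to $\theta-\xi$, to $\theta^{-1}-\xi$, or to $1$, respectively. This proves the claim.\finproof

\subsection{The difference operators: proof of proposition \ref{prop:D}}

(a) The substitution $u\to\bar u$ exchanges the terms $k$ and $n-k$ in (\ref{D}). The poles at $x_j=x_k$ are simple, and cancel in pairs by (\ref{coinc}). The other poles arise when an element of $S_k$ is a $\theta_j$ or a zero of $\ell_\pm$. Now $\prod_t\varphi(v_t)\cdot F(v)$ vanishes when the arguments contain one of the strings
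\[
(p\theta_j,\theta_j),\qquad (\xi,\xi/p,\dots,\xi/p^{n-M_-}),\qquad (p^{n-M_+}/\eta,\dots,p/\eta,1/\eta).
\]
For the first string this is (\ref{wheel}). For the second one, put it in the first slots of $\Psi^-$: the first slot with a colour $\leq M_-$ gives a vanishing factor. The third one, reversed, kills $\Psi^+$ in the same way. In each case the pole sits at the last element of the string. A pole coming from $y_s$ therefore survives only for $s=0$ in the first case, and for $s<n-M_\pm$ in the others. The prefactor in (\ref{D}) cancels these, and $D_if$ is a polynomial in $\chi_1(u)$.

To bound its degree, expand $F_k$ as a sum over pairs of permutations of products of $n$ factors. Each factor consists of an entry $T_{ab}(v)$ and of the boundary factors of $a$ in $\Psi^+$ and of $b$ in $\Psi^-$. As $u\to\infty$, it is $O(u^e)$ with
\[
e=[b\leq M_-]-[a>b]\quad\mbox{if } v=y_s,\qquad e=[a\leq M_+]-[a<b]\quad\mbox{if } v=y'_s .
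\]
Division by $\ell_-(v)$ lowers $e$ by one in the first case, and division by $\ell_+(v)$ does so in the second case. We sum the exponents over the $n$ slots.
\begin{itemize}
\item If $\gamma_i=1$, then $e\leq[b\leq M_-]$ when $M_-\geq M_+$, and $e\leq[a\leq M_+]$ when $M_+\geq M_-$. The total is at most $\max(M_-,M_+)$.
\item If $\gamma_i=\ell_-\ell_+$, the total is at most $\max(M_-,M_+)-n$.
\item If $\gamma_i=\ell_-$, the lowered exponent is at most $[a\leq M_+]$, and the total is at most $M_+$. Likewise the total is at most $M_-$ if $\gamma_i=\ell_+$.
\end{itemize}
Adding the degree of $\omega_i$ gives $n-n_i$ in all cases. Since $\Delta_k$ has degree $n$ and $\varphi(u)\varphi(\bar u)$ has degree $N$, the bound follows.

(b) Conjugating by the ${\sf R}_j$, we may take $j=N$. Put $\theta=\theta_N$, and evaluate $y_s,y'_s,x_s$ at $u=\theta$, so that $y_0=\theta$ and $y'_{n+1}=1/\theta$. Then $(D_if)(\theta)$ and $(D_if)(\theta/p)$ are sums over the intervals $[0,n]$ and $[1,n+1]$. The terms $0$ and $n+1$ vanish, because $\varphi(\theta)=0$ and $\delta(\theta/p)=0$. For $1\leq k\leq n$, let $w=S_k^{[1,n]}$. Then
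\[
S_k^{[0,n]}=w\cup\{\theta\},\qquad S_k^{[1,n+1]}=w\cup\{1/\theta\},
\]
and the ratio of the two values of $f^{[k]}$ does not depend on $k$. It is thus enough to find $Y_N$, independent of $k$, with
\begin{equation}\label{Y}
\frac{\widehat F_k(\theta;\theta)}{x_k-x_0}=\frac{\widehat F_{k-1}(\theta/p;\theta)}{x_k-x_{n+1}}\;Y_N .
\end{equation}

Let $\vartheta=\theta^{\pm1}$. Give the last site the parameter $\vartheta$, and take $v=(w,\vartheta)$. Using $R(\vartheta,\vartheta)=c\vartheta\cP$ and then the skewness of $\Psi^-$, we get for any vector $e$ of the site
\[
G(w,\vartheta;\vartheta)\,e=c\,\vartheta\prod_t(q\vartheta-q^{-1}w_t)\;\Psi^-_{*,1,\dots,n-1}(\vartheta,w)\otimes e ,
\]
with $e$ in the slot $n$. The vector $\Psi^-(\vartheta,w)$ depends on $\vartheta$ only through ${\sf k}(\vartheta)$ in its first slot. Similarly, $\Psi^+(w,\vartheta)$ depends on $\vartheta$ only through a diagonal matrix ${\sf k}^+(\vartheta)$ in its last slot, with entries $p^{n-M_+}/\vartheta-\eta$ for $a\leq M_+$ and $1$ for $a>M_+$. Let $T'$ be the monodromy matrix of the first $N-1$ sites, and $U(\vartheta)={\sf k}^+_*(\vartheta)\,T'_*(\vartheta)$. Up to non-zero scalars independent of $k$, both $\widehat F_k(\theta;\theta)$ and $\widehat F_{k-1}(\theta/p;1/\theta)$ are then given by
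\[
\prod_t\frac{p\vartheta-w_t}{\vartheta-w_t}\;\;{\sf k}_*(\vartheta)\,H(w)\,U(\vartheta),
\]
with $\vartheta=\theta$ and $\vartheta=1/\theta$ respectively, and with the same operator $H(w)$. The product telescopes along the two strings of $w$. Up to factors independent of $k$, it equals
\begin{align*}
(1-p^{-k})(\theta-p^{k-n-1}/\theta)&=x_0-x_k&&\mbox{for }\vartheta=\theta,\\
(1-p^{k-n-1})(1/\theta-p^{-k}\theta)&=x_{n+1}-x_k&&\mbox{for }\vartheta=1/\theta .
\end{align*}
Together with (\ref{refl}), this proves (\ref{Y}), with $Y_N$ proportional to ${\sf K}_N\,U(1/\theta)^{-1}U(\theta)$.

The operator $T'_*(\vartheta)$ is a cyclic permutation of the sites times a product of operators of type ${\sf R}_j$. So $Y_N$ is a product of such operators, of their inverses, and of one-site diagonal matrices constant on the blocks. It therefore commutes with $\Ul$. Finally, $\widehat F_0(\theta/p;\theta)$ is a non-zero scalar. The case $k=1$ of (\ref{Y}) and lemma \ref{lem:F} show that $Y_N$ is a multiple of the residue of $b(u)$ at $\theta$.\finproof

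\end{document}
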